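\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntt}[equation]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spec}{\mathrm{Spec}}
\DeclareMathOperator{\cd}{\mathrm{cd}}

\title[Norm varieties and symbols]{Cohomology classes split by norm varieties over henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
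We study the converse of the existence theorem for norm varieties: if a mod $p$ Galois cohomology class of degree
$n+1$ is split by a $\nu_n$-variety, is it a symbol after an extension of degree prime to $p$?
For henselian fields of residue characteristic $0$ we reduce this question to the residue field.
This gives a positive answer, for all primes and in all degrees, when the residue field has cohomological
$p$-dimension at most $2$ or is a number field. The question for arbitrary fields is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Albert says that a central simple algebra of prime degree $p$ becomes cyclic over a field
extension of degree prime to $p$. Thus, up to such extensions, one can recognize the symbols in the $p$-torsion
of the Brauer group by the size of their splitting varieties.

In higher degrees the role of Severi--Brauer varieties is played by the norm varieties of Rost.
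A symbol of degree $n+1$ modulo $p$ is split by a $\nu_n$-variety, that is, by a smooth projective variety of
dimension $p^n-1$ whose Milnor number is not divisible by $p^2$ (see \cite{Ro02}, \cite{SJ06}).
The last condition means that the Euler characteristic of the variety in the $n$-th Morava $K$-theory is
invertible. It is the property of norm varieties which drives Voevodsky's proof of the Bloch--Kato
conjecture \cite{Vo11}.

The converse problem asks whether this property characterizes symbols, up to extensions of degree prime to $p$.
For $p=2$ and quadrics it belongs to the theory of quadratic forms. Kahn, Rost and Sujatha studied the classes of
low degree split by a quadric \cite{KRS98}. Izhboldin and Vishik attached a cohomology class to a binary summand
of the motive of a quadric \cite{IV00}, and this class is expected to be a symbol.
The corresponding motivic setting for an arbitrary prime is the theory of special correspondences; see
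\cite{Ro07} and \cite{KM13}.

We do not solve the converse problem in general. We show that it is insensitive to henselian valuations of
residue characteristic $0$. Namely, a class of degree $n+1$ split by a $\nu_n$-variety is either a symbol, or the
product of a symbol and of a class of the same kind over the residue field (Theorem~\ref{main}).
Consequently, the answer is positive for all $p$ and all $n$ over fields such as
$$\cc(x,y)\lau{t_1}\cdots\lau{t_r},\qquad \qq_\ell\lau{t_1}\cdots\lau{t_r},\qquad \qq\lau{t_1}\cdots\lau{t_r}$$
(Corollary~\ref{fields}). For $r$ large these fields carry many classes of any given degree $\ge 2$ which are not
symbols. When the residue field is algebraically closed, we also describe the classes of arbitrary degree
split by some $\nu_n$-variety: they are the multiples of symbols of degree $n+1$.

The proof follows the Milnor number through a degeneration. The closest earlier work is the article of
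Esnault, Levine and Wittenberg \cite{ELW15}, which relates the index of a variety over a strictly henselian field
to its cobordism class by means of a regular model. Wittenberg \cite{Wi15} treats Euler characteristics of
coherent sheaves for general residue fields. We use regular models in the same spirit. The additional step is to
produce a $\nu_{n-1}$-variety inside the components of multiplicity prime to $p$ (Proposition~\ref{degen}).
This loss of one unit of height is analogous to the results of Conner and Floyd on actions of elementary abelian
$p$-groups without fixed points \cite{CF64}.

\section{Definitions and notation}

We fix a prime $p$. All fields have characteristic $0$. A variety over a field $F$ is irreducible, but not
necessarily geometrically irreducible. Degrees of zero-cycles are taken over $F$.
A scheme of finite type over $F$ is called {\it anisotropic} if the degrees of all its closed points are
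divisible by $p$.

We put $h^m(F)=K^M_m(F)/p\simeq H^m(F,\mu_p^{\otimes m})$ and write $(a)\in h^1(F)$ for the class of
$a\in F^\times$. A {\it symbol} of degree $m$ is a product $(a_1)\cdots(a_m)$. The zero class is a symbol, and the
empty product $1$ is a symbol of degree $0$. A variety $X$ over $F$ {\it splits} a class $\alpha\in h^*(F)$ if
$\alpha_{F(X)}=0$.

\begin{ntt}[Residues and specialization]\label{spec}
Every element of $h^m(k\lau t)$ has a unique expression $\alpha_0+(t)\beta$ with $\alpha_0\in h^m(k)$ and
$\beta\in h^{m-1}(k)$. If $x$ is a point of a smooth $k$-variety $E$, then a regular system of parameters at $x$
defines a homomorphism of graded $h^*(k)$-algebras $h^*(k(E))\to h^*(k(x))$; see \cite[Chapter~7]{GS06}.
In particular, a class split by $E$ is split by every variety which maps to $E$.
By transfer, a smooth variety which splits a non-zero class is anisotropic.
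\end{ntt}

\begin{ntt}[Milnor numbers]\label{milnor}
For a vector bundle $V$ let $s_d(V)$ be the sum of the $d$-th powers of its Chern roots. The {\it Milnor number}
of a smooth projective scheme $X$ of pure dimension $d\ge 1$ is $s(X)=\deg s_d(T_X)$. It is additive on connected
components and does not change under extension of the base field.

Let $d=p^n-1$ with $n\ge 1$. We use the following two facts; see \cite[Section~4.4]{LM07} and \cite{Me03}.
\begin{enumerate}
\item The number $s(X)$ is divisible by $p$.
\item (Rost's degree formula.) If $f\colon X\to W$ is a morphism of smooth projective varieties of dimension $d$
and $W$ is anisotropic, then $s(X)\equiv\deg f\cdot s(W)\pmod{p^2}$. Here $\deg f=0$ if $f$ is not dominant.
\end{enumerate}
\end{ntt}

\begin{dfn}
For $n\ge 1$ a {\it $\nu_n$-variety} is a smooth projective variety $X$ of dimension $p^n-1$ with
$p^2\nmid s(X)$. A {\it $\nu_0$-variety} is the spectrum of a finite field extension whose degree is not divisible
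by $p^2$.

A field $F$ has {\it property} $(S_n)$ if every class in $h^{n+1}(F)$ which is split by a $\nu_n$-variety becomes
a symbol over a finite extension of $F$ of degree prime to $p$.
\end{dfn}

\begin{example}\label{small}
Every field has property $(S_0)$, trivially, and property $(S_1)$. Indeed, a $\nu_1$-variety $X$ carries a zero-cycle
of degree $s(X)$, hence a closed point of degree not divisible by $p^2$. After adjoining $\mu_p$, a class of
degree $2$ split by $X$ is therefore a Brauer class of index dividing $p$, and Albert's theorem applies.
\end{example}

\begin{ntt}[Norm varieties]\label{norm}
Let $\theta\in h^m(F)$, $m\ge 1$, be a non-zero symbol, and assume that $\mu_p\subset F$. We need two published
results.
\begin{enumerate}
\item After a finite extension of $F$ of degree prime to $p$ there is a $\nu_{m-1}$-variety $Y$ such that, for every
field extension $E/F$, one has $\theta_E=0$ iff $Y_E$ has a zero-cycle of degree prime to $p$
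(Rost; see \cite{SJ06}). For $\theta=(a)$ one takes $Y=\Spec F(\sqrt[p]{a})$.
\item A class in $h^*(F)$ which vanishes over every splitting field of $\theta$ belongs to $\theta\cdot h^*(F)$
(see \cite[Theorem~2.1]{MS10}, and \cite{OVV07} for $p=2$).
\end{enumerate}
\end{ntt}

The next statement is a standard consequence of these results. Its first step is an argument from \cite{OVV07}.

\begin{prop}\label{low}
A $\nu_n$-variety does not split any non-zero class of degree $m$ with $1\le m\le n$.
\end{prop}
\begin{proof}
Suppose that a $\nu_n$-variety $Z$ over $F$ splits $0\ne\beta\in h^m(F)$. After any extension of $F$, some
component of $Z$ is again a $\nu_n$-variety which splits $\beta$. So we may enlarge $F$ as long as $\beta$
stays non-zero. We adjoin $\mu_p$. Among all further extensions with $\beta\ne0$ we choose one over which $\beta$ is a
sum of the smallest possible number of symbols. Let $\theta$ be one of these symbols. By minimality $\beta$
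vanishes over every splitting field of $\theta$. By \ref{norm}(2) it is a non-zero scalar multiple of $\theta$.

After one more extension of degree prime to $p$, let $Y$ be as in \ref{norm}(1). Both $Y$ and $Z$ are anisotropic,
and $Y$ has a point over an extension of $F(Z)$ of degree prime to $p$. By resolution of singularities there
are a smooth projective variety $Z'$, a generically finite morphism $Z'\to Z$ of degree prime to $p$, and a
morphism $Z'\to Y$. The degree formula for $Z'\to Z$ gives $p^2\nmid s(Z')$.
On the other hand, $l=\dim Z-\dim Y$ is positive. The morphism $Z'\to Y\times\pp^l$ with constant second component
has degree $0$, and the degree formula gives $p^2\mid s(Z')$. This is a contradiction.
\end{proof}

\section{Milnor numbers of divisors}

In this section we find $\nu_j$-varieties inside divisors whose class is divisible by $p$.
A product of divisors of top degree is identified with its intersection number.

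\begin{ntt}[Two congruences]\label{frob}
Let $q=p^j$ with $j\ge 1$. Consider a symmetric $q$-linear integer-valued intersection form on a group of
divisors, and let $G=\sum m_iG_i$. All mixed multinomial coefficients in the expansion of $G^q$ are divisible by $p$,
and $m_i^q\equiv m_i\pmod p$. Therefore
\begin{equation}\label{modp}
G^q\equiv\sum m_iG_i^q\pmod p.
\end{equation}
If every monomial of degree $q$ in the $G_i$ is divisible by $p$, then for the same reasons
\begin{equation}\label{modp2}
G^q\equiv\sum m_iG_i^q\pmod{p^2}.
\end{equation}
\end{ntt}

\begin{prop}\label{divisor}
Let $j\ge 0$, and let $E$ be a smooth projective variety of dimension $e\ge p^j$. Let $\LL$ be a line bundle on $E$
with $p\nmid\deg c_1(\LL)^e$, and let $G$ be an effective divisor with strict normal crossing support such that
$\OO(G)\simeq\LL^{\otimes p}$. If the support of $G$ is anisotropic, then it contains a $\nu_j$-variety.
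\end{prop}
\begin{proof}
Put $q=p^j$ and $x=c_1(\LL)$. Choose a line bundle $\mathcal A$ such that $\LL\otimes\mathcal A^{\otimes p}$ is very
ample, and denote its first Chern class by $h$. Then $h\equiv x\pmod p$.
Cut $E$ by $e-q$ general divisors of class $h$. By Bertini's theorem the intersection is smooth and the restriction
of $G$ to it has strict normal crossing support. The degree of $x^q$ on it is prime to $p$, so the same holds on one
of its components. Thus we may assume that $e=q$. Write $G=\sum m_iG_i$ with $G_i$ smooth and irreducible.

If $j=0$, then $E$ is a curve and $\deg G=p\deg x$ is not divisible by $p^2$. Hence one of the points $G_i$ is a
$\nu_0$-variety.

Let $j\ge 1$ and put $\sigma=s_{q-1}(T_E)$. For a smooth divisor $H\subset E$ the normal bundle sequence gives
\begin{equation}\label{adj}
s(H)=H\cdot\sigma-H^q.
\end{equation}
We first apply this to a smooth divisor of class $h$. By \ref{milnor}(1) we obtain
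$x\cdot\sigma\equiv x^q\not\equiv 0\pmod p$.
Next, every monomial of degree $q$ in the $G_i$ is the degree of a zero-cycle on the support of $G$, so it is
divisible by $p$. By \eqref{modp2},
$$\sum m_iG_i^q\equiv G^q=p^qx^q\equiv 0\pmod{p^2}.$$
Applying \eqref{adj} to the divisors $G_i$, we get
$$\sum m_is(G_i)=p\,x\cdot\sigma-\sum m_iG_i^q\equiv p\,x^q\not\equiv 0\pmod{p^2}.$$
So one of the $G_i$ is a $\nu_j$-variety.
\end{proof}

\section{Degenerations of $\nu_n$-varieties}

Let $K=k\lau t$, let $n\ge 1$, and put $q=p^n$. Let $X$ be a $\nu_n$-variety over $K$.
By resolution of singularities, $X$ is the generic fibre of a regular flat projective $k[[t]]$-scheme $\XX$ whose
special fibre $\sum m_iE_i$ has strict normal crossing support. The $E_i$ are smooth projective $k$-varieties of
dimension $q-1$. We split the special fibre as
$$\sum m_iE_i=G+pD,\qquad G=\sum_{p\,\nmid\, m_i}m_iE_i,\qquad D=\sum_{p\,\mid\, m_i}\frac{m_i}{p}E_i,$$
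and denote the support of $G$ by $Y$.

\begin{ntt}[Specialization of the Milnor number]
For divisors supported on the special fibre, $q$-fold intersection numbers are defined as degrees over $k$.
They are symmetric and multilinear, and they vanish if one factor is the principal divisor $G+pD$.

The morphism $\XX\to\Spec k[[t]]$ is a local complete intersection. Let $T\in K_0(\XX)$ be its virtual tangent
bundle. Its restriction to $X$ is $T_X$. The virtual tangent bundle of $E_i$ over $k[[t]]$ equals both
$T_{E_i}-\OO$ and $T|_{E_i}-\OO(E_i)|_{E_i}$. Hence
$$\deg s_{q-1}(T|_{E_i})=s(E_i)+E_i^q.$$
Specialization of cycles commutes with Chern classes and preserves degrees (see \cite[Section~20.3]{Fu98}).
It follows that
\begin{equation}\label{sx}
s(X)=\sum m_i\big(s(E_i)+E_i^q\big).
\end{equation}
\end{ntt}

\begin{prop}\label{degen}
Assume that $Y$ is anisotropic. Then at least one of the following holds.
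\begin{enumerate}
\item Some component of $Y$ is a $\nu_n$-variety.
\item Some component $E_i$ with $p\mid m_i$ has a closed point of degree prime to $p$, and $Y$ contains a
$\nu_{n-1}$-variety.
\end{enumerate}
\end{prop}
\begin{proof}
We compute \eqref{sx} modulo $p^2$. Since $Y$ is anisotropic, \eqref{modp2} applies to $G$ and gives
$$\sum_{p\,\nmid\, m_i}m_iE_i^q\equiv G^q=(-pD)^q\equiv 0\pmod{p^2}.$$
If $p\mid m_i$, then $p^2\mid m_is(E_i)$ by \ref{milnor}(1). Finally, \eqref{modp} applied to $D$ gives
$$\sum_{p\,\mid\, m_i}m_iE_i^q\equiv pD^q\pmod{p^2}.$$
Altogether,
\begin{equation}\label{key}
s(X)\equiv\sum_{p\,\nmid\, m_i}m_is(E_i)+pD^q\pmod{p^2}.
\end{equation}

Suppose that (1) fails. Then the sum in \eqref{key} is divisible by $p^2$, and so $D^q$ is prime to $p$.
Hence $D$ has a component $E$ such that $D^{q-1}\cdot E$ is prime to $p$. In particular, $E$ has a closed point of
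degree prime to $p$.

Put $\LL=\OO(-D)|_E$. The degree of $c_1(\LL)^{q-1}$ is prime to $p$. As $E$ is not a component of $G$, the
restriction $G|_E$ is an effective divisor with strict normal crossing support $E\cap Y$, and
$\OO(G|_E)\simeq\LL^{\otimes p}$. This support is anisotropic, and $\dim E=p^n-1\ge p^{n-1}$.
By Proposition~\ref{divisor}, $E\cap Y$ contains a $\nu_{n-1}$-variety.
\end{proof}

\begin{example}
Let $p=2$, $n=1$, and let $X$ be the conic $x^2-ay^2=tz^2$, where $a\in k^\times$ is not a square.
Blow up the singular point of the special fibre of the obvious model. Then $Y=\pp^1_{k(\sqrt a)}$ has
multiplicity $1$ and Milnor number $4$, while $D=\pp^1_k$ is the exceptional curve, with $D^2=-1$.
Formula \eqref{key} reads $2\equiv 4-2\pmod 4$. The $\nu_0$-variety given by the proposition is
$D\cap Y=\Spec k(\sqrt a)$.
\end{example}

We now translate the proposition into Galois cohomology.

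\begin{cor}\label{step}
Let $n\ge 1$, and let $\alpha=\alpha_0+(t)\beta\in h^m(k\lau t)$ be a non-zero class split by a $\nu_n$-variety.
Then at least one of the following holds.
\begin{enumerate}
\item There is a $\nu_n$-variety over $k$ which splits both $\alpha_0$ and $\beta$.
\item One has $\alpha=(ct)\beta$ for some $c\in k^\times$, and $\beta$ is split by a $\nu_{n-1}$-variety over $k$.
\end{enumerate}
The alternative, the variety over $k$ and the element $c$ can be chosen to depend only on the given $\nu_n$-variety,
and not on $\alpha$. If $m=n+1$, then in case {\rm(1)} one has $\beta=0$.
\end{cor}
\begin{proof}
Let $X$ be the given variety, and keep the above notation. The completion of $K(X)$ along $E_i$ is
$k$-isomorphic to $k(E_i)\lau\pi$. Up to a $p$-th power we have $t=u_i\pi^{m_i}$ with $u_i\in k(E_i)^\times$.
The class $\alpha$ vanishes over this completion. By \ref{spec} this means that
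\begin{equation}\label{rel}
\alpha_0+(u_i)\beta=0\quad\text{and}\quad m_i\beta=0\qquad\text{in }h^*(k(E_i)).
\end{equation}
Thus every component of $Y$ splits both $\alpha_0$ and $\beta$. One of these classes is non-zero, so $Y$ is
anisotropic and Proposition~\ref{degen} applies. Its first case gives (1).

In its second case, the $\nu_{n-1}$-variety contained in $Y$ splits $\beta$ by \ref{spec}.
Let $x\in E_i$ be a closed point of degree $l$ prime to $p$. Specializing \eqref{rel} at $x$, we get
$\alpha_0+(u)\beta=0$ in $h^*(k(x))$, where $u\in k(x)^\times$ does not depend on $\alpha$.
The projection formula gives
$$l\alpha_0+(N_{k(x)/k}u)\beta=0\qquad\text{in }h^*(k).$$
Since $l$ is invertible modulo $p$, there is $c\in k^\times$ with $l(c)=-(N_{k(x)/k}u)$.
Then $\alpha_0=(c)\beta$ and $\alpha=(ct)\beta$. This is (2).

If $m=n+1$, then $\beta$ has degree $n$, and the last assertion follows from Proposition~\ref{low}.
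\end{proof}

\section{Symbols over henselian fields}

Let $F$ be a field with a henselian valuation of arbitrary rank, whose residue field $k$ has characteristic $0$.
The valuation ring contains a subfield which maps isomorphically onto $k$. We fix such a subfield and regard $h^*(F)$ as
an algebra over $h^*(k)$. We write $k_r=k\lau{t_1}\cdots\lau{t_r}$.

\begin{prop}\label{reduce}
Let $\alpha\in h^m(F)$ be split by a $\nu_n$-variety. Then there are an integer $r\ge 0$, a class
$\alpha'\in h^m(k_r)$ split by a $\nu_n$-variety over $k_r$, and a homomorphism of graded $h^*(k)$-algebras
$\varphi\colon h^*(k_r)\to h^*(F)$ with $\varphi(\alpha')=\alpha$.
\end{prop}
\begin{proof}
The class, the variety, and the vanishing of the class over its function field involve finitely many elements of $F$.
So there are a finitely generated subextension $F_0/k$ and a class $\gamma\in h^m(F_0)$ with $\gamma_F=\alpha$
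which is split by a $\nu_n$-variety $X_0$ over $F_0$. Write $\gamma$ as a sum of symbols, and let
$f_1,\ldots,f_l\in F_0^\times$ be their entries.

Choose a smooth projective model $W$ of $F_0/k$ on which the union of the supports of the divisors of the $f_j$ has
strict normal crossings. Let $w\in W$ be the centre of the valuation. Its residue field embeds over $k$ into the residue
field of $F$, so $w$ is a rational point. For a suitable regular system of parameters $t_1,\ldots,t_r$ at $w$ we have
$$f_j=c_ju_j\prod_i t_i^{e_{ij}},\qquad c_j\in k^\times,\quad u_j\in 1+\mathfrak m_w,\quad e_{ij}\in\zz.$$
The completion at $w$ embeds $F_0$ into $k_r$. Put $\alpha'=\gamma_{k_r}$. It is split by all components of
$(X_0)_{k_r}$, and one of them is a $\nu_n$-variety.

By \ref{spec}, $h^*(k_r)$ is a free $h^*(k)$-module on the products $(t_{i_1})\cdots(t_{i_s})$ with
$i_1<\cdots<i_s$. Let $\varphi$ be the $h^*(k)$-linear map which sends each of them to the product with the same name
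in $h^*(F)$. The multiplication of these elements is determined by graded commutativity and by the relations
$(t_i)(t_i)=(-1)(t_i)$, which hold in both rings. So $\varphi$ is a ring homomorphism.
By Hensel's lemma each $u_j$ is a $p$-th power both in $k[[t_1,\ldots,t_r]]$ and in $F$.
Hence $\varphi$ maps $(f_j)$ to $(f_j)$, and $\varphi(\alpha')=\alpha$.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a henselian valued field with residue field $k$ of characteristic $0$, and let $n\ge 0$.
\begin{enumerate}
\item Let $\alpha\in h^{n+1}(F)$ be split by a $\nu_n$-variety. Then either $\alpha$ is a symbol, or
$$\alpha=\theta\cdot\beta,$$
where $1\le j\le n$, the class $\theta\in h^{n-j}(F)$ is a symbol, and $\beta\in h^{j+1}(k)$ is split by a
$\nu_j$-variety over $k$.
\item If $k$ has property $(S_j)$ for all $j\le n$, then $F$ has property $(S_n)$.
\item Assume that $k$ is algebraically closed. A class $\alpha\in h^m(F)$ of any degree is split by some
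$\nu_n$-variety iff $\alpha\in\theta\cdot h^*(F)$ for some symbol $\theta$ of degree $n+1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The homomorphism $\varphi$ of Proposition~\ref{reduce} is $h^*(k)$-linear and takes symbols to symbols.
So we may assume that $F=k_r$. We use induction on $r$, for all $n$ simultaneously.
The assertion is clear if $n=0$, if $r=0$, or if $\alpha=0$. Otherwise we apply Corollary~\ref{step} to
$k_r=k_{r-1}\lau{t_r}$.

In its first case $\alpha$ comes from a class in $h^{n+1}(k_{r-1})$ split by a $\nu_n$-variety, and the induction
hypothesis applies to this class. In its second case $\alpha=(ct_r)\beta'$, where $\beta'\in h^n(k_{r-1})$ is
split by a $\nu_{n-1}$-variety. We apply the induction hypothesis to $\beta'$ and multiply the result by $(ct_r)$.

(2) Let $\alpha=\theta\cdot\beta$ be as in (1), and let $k'/k$ be an extension of degree prime to $p$ over which
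$\beta$ is a symbol. The algebra $F\otimes_kk'$ has a factor field of degree prime to $p$ over $F$, and $\alpha$ is a
symbol over this field.

(3) Suppose first that $\alpha\in\theta\cdot h^*(F)$. If $\theta\ne 0$, take the variety of \ref{norm}(1).
It is defined over an extension of degree prime to $p$, so it is also a $\nu_n$-variety over $F$, and it splits
$\alpha$. If $\theta=0$, any $\nu_n$-variety will do. One can take $\Spec F$ for $n=0$, and a smooth hypersurface of
degree $p$ in $\pp^{p^n}$ for $n\ge1$; its Milnor number is $p(p^n+1)-p^{p^n}$ by \eqref{adj}.

For the converse we may assume that $F=k_r$, by Proposition~\ref{reduce}. We prove the following stronger claim by
induction on $r$: for every $n$ and every $\nu_n$-variety $X$ over $k_r$ there is a symbol of degree $n+1$ which
divides all classes split by $X$. There is nothing to prove if $X$ splits no non-zero class. This covers $r=0$.

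Let $n=0$ and $X=\Spec L$. The absolute Galois group of $k_r$ is abelian, and $k_r$ contains $\mu_p$.
Since $X$ splits a non-zero class, $[L:k_r]$ is exactly divisible by $p$. So $L$ is an extension of degree prime to $p$
of a field $k_r(\sqrt[p]{a})$. A class split by $L$ is split by $k_r(\sqrt[p]{a})$, and therefore it is divisible by
$(a)$ by \ref{norm}(2).

Let $n\ge 1$, and apply Corollary~\ref{step}, with choices depending only on $X$.
In the first case there is a $\nu_n$-variety over $k_{r-1}$ which splits $\alpha_0$ and $\beta$ for every class
$\alpha_0+(t_r)\beta$ split by $X$. The symbol attached to this variety by the induction hypothesis divides all
these classes. In the second case every class split by $X$ has the form $(ct_r)\beta$, where $c$ is fixed and
$\beta$ is split by a fixed $\nu_{n-1}$-variety over $k_{r-1}$. If $\theta'$ is the symbol of degree $n$ attached to that
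variety, then $(ct_r)\theta'$ has the required property.
\end{proof}

\begin{cor}\label{fields}
Let $F$ be a henselian valued field with residue field $k$ of characteristic $0$.
\begin{enumerate}
\item If $\cd_p k\le 1$, then for every $n$ each class in $h^{n+1}(F)$ split by a $\nu_n$-variety is a symbol over
$F$ itself.
\item If $\cd_p k\le 2$, or if $k$ is a number field or a real closed field, then $F$ has property $(S_n)$ for all $n$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) we have $h^{j+1}(k)=0$ for $j\ge 1$, so Theorem~\ref{main}(1) shows that the class is a symbol.

In (2) every element of $h^m(k)$ with $m\ge 3$ is a symbol. Indeed, this group vanishes if $\cd_pk\le 2$, and it
has at most one non-zero element, $(-1)^m$, if $k$ is real closed. For a number field it vanishes if $p$ is odd.
If $p=2$, it is the sum of one copy of $\zz/2$ for each real place \cite{BT73}, and by weak approximation all its
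elements have the form $(a)(-1)^{m-1}$. Together with Example~\ref{small}, this shows that $k$ has property $(S_j)$
for all $j$. It remains to apply Theorem~\ref{main}(2).
\end{proof}

\begin{rem}
Let $F$ be an arbitrary field, and let $\alpha\in h^{n+1}(F)$ be split by a $\nu_n$-variety.
Corollary~\ref{fields} applies to the henselization of $F$ at every valuation whose residue field has
characteristic $0$ and cohomological $p$-dimension at most $2$. So no such valuation can detect a failure of
$(S_n)$ for $F$. Our argument does not show that the resulting local symbols come from a single symbol over an extension of
$F$ of degree prime to $p$. This is the step which is missing for arbitrary fields.
\end{rem}

\end{document}
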